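\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Absolute moment property of the normal law without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the sum of $n$ independent copies of a random variable $X$ satisfying Cram\'er's condition, for instance one with a density. We prove that if
$$
\E|S_n|=\sqrt{2n/\pi}+O(\rho^n)\quad\mbox{for some }\rho<1,
$$
then $X$ has a finite exponential moment, and that $X$ is standard normal unless $\E e^{\theta X}<\infty=\E|X|e^{\theta X}$ for some real $\theta$. No symmetry is assumed. Outside this exceptional class, which we leave open, this gives a positive answer, under Cram\'er's condition, to a question of Braverman, Mallows and Shepp. It also shows that no absolutely continuous counterexample can have power tails, as the recent atomic one of Lara Benitez does. The main tool is a nonlinear version of Pringsheim's theorem.
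\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent copies of a real random variable $X$. Put $S_n=X_1+\dots+X_n$ and
$$
\varphi(t)=\E e^{itX},\qquad M(\theta)=\E e^{\theta X}.
$$
We say that $X$ has a {\it finite exponential moment} if $M$ is finite in a neighbourhood of $0$, and that it satisfies {\it Cram\'er's condition} if
\begin{equation}\label{cramer}
\limsup_{|t|\to\infty}|\varphi(t)|<1.
\end{equation}
This condition holds whenever the law of $X$ has an absolutely continuous component.

The standard normal law has the property
\begin{equation}\label{bms}
\E|S_n|=\sqrt{2n/\pi},\qquad n=1,2,\ldots
\end{equation}
Klebanov asked how much the sequence $(\E|S_n|)$ says about the law of $X$. We follow the account of this problem in \cite{LB}. After earlier work of Neupokoeva and of Braverman, it was proved by Braverman, Mallows and Shepp \cite{BMS} that \eqref{bms} characterizes the normal law among symmetric laws. They asked what happens without symmetry. Il'inskii and Chistyakov \cite{IC} obtained the characterization under \eqref{cramer} when $\varphi$ is real near the origin.

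Very recently Lara Benitez \cite{LB} showed that the unrestricted answer is negative. His counterexample is purely atomic and has power tails. He left open whether a counterexample can be absolutely continuous, and whether it can have all moments finite.

In this paper we treat asymmetric laws satisfying \eqref{cramer}. Our main result (Theorem \ref{main}) says first that \eqref{bms} forces a finite exponential moment, so that every heavy-tailed law is excluded. It then says that a non-normal solution would have to satisfy
\begin{equation}\label{exc}
\E e^{\theta X}<\infty=\E|X|e^{\theta X}\quad\mbox{for some }\theta\in\R,
\end{equation}
and be strongly asymmetric. In particular, the characterization holds under \eqref{cramer} whenever the set $\{M<\infty\}$ is open, and it holds for all log-concave densities. We need \eqref{bms} only up to an exponentially small error.

We have not been able to exclude \eqref{exc}, so the first question of \cite{LB} is answered here only outside that class. For a right tail $\P(X>x)\asymp x^pe^{-cx}$ with $c>0$, condition \eqref{exc} with $\theta>0$ means $-2\le p<-1$.

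The proof uses the generating function of $\E|S_n|/n$, which appears in Spitzer's formula for the maximum of a random walk \cite{Spi}. Its singular part is expressed through the two roots of the equation $M(\theta)=\mu$, and \eqref{bms} becomes a relation between these roots. Initially $M$ may be infinite off the origin, and the relation holds only between formal power series. The main point is that both tails of $X$ enter it with the same sign, so that their singularities cannot cancel. To make this rigorous we use truncated exponential weights, a standard device for heavy tails (see e.g. \cite{FK}), and a saddle point estimate in the manner of \cite{Hay}.

The plan is as follows. Section 2 contains the nonlinear Pringsheim theorem. In Section 3 we study the transform and state the characterization. Section 4 contains its proof, divided into steps.

\section{A nonlinear Pringsheim theorem}

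By the theorem of Pringsheim and Landau, the Laplace transform of a positive measure is singular at its abscissa of convergence. We need a similar statement for inverse functions. We write $[\theta^j]$ for the coefficient of $\theta^j$. Recall the Lagrange--B\"urmann formula: if $\vartheta$ is the compositional inverse of a formal series $w(\theta)$ with $w(0)=0\ne w'(0)$, and $F$ is a formal Laurent series, then
\begin{equation}\label{lagr}
j\,[w^j]F(\vartheta(w))=[\theta^{-1}]\,F'(\theta)\,w(\theta)^{-j}.
\end{equation}

\begin{theorem}\label{pring}
Let $\kappa>0$ and $d\in\R$. For $i$ in a finite set, let $\nu_i$ be a finite atomless positive measure on $\R$ with all moments finite, and let $B_i,g_i$ be holomorphic near $0$ with real coefficients. Consider the formal series
$$
A_i(\theta)=B_i(\theta)+\sum_{k\ge0}\frac{\theta^k}{k!}\int y^k\,\nu_i(dy),
$$
and assume that $A_i(0)>0$ and $g_i(0)>0$. Put
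$$
c_j=\sum_i\,[\theta^j]\,g_i(\theta)A_i(\theta)^{-\kappa(j+d)}.
$$
If $|c_j|\le R^j$ for some $R$ and all large even $j$, then $\int e^{c|y|}\nu_i(dy)<\infty$ for some $c>0$ and all $i$.
\end{theorem}

\begin{proof}
Replacing $A_i(\theta)$ by $A_i(\theta/b)/A_i(0)$ and $g_i(\theta)$ by $b^{-d}g_i(\theta/b)$, where $b=A_i(0)^\kappa$, does not change $c_j$. We may thus assume that $A_i(0)=1$.

Suppose that the conclusion fails. For small $v>0$ we will find an even $j$ such that $j\to\infty$ and $|c_j|\ge v^{-j}e^{-o(j)}$ as $v\to0$, which is a contradiction. We suppress the index $i$; the numbers $v,n,j$ below are common to all $i$. Constants do not depend on $v$, and all asymptotic notation refers to $v\to0$.

\smallskip
{\it Step 1: the level of truncation.} For real $n\ge1$ put
$$
A_n(\theta)=B(\theta)+\int_{|y|\le n}e^{\theta y}\nu(dy),\qquad w_n(\theta)=\theta A_n(\theta)^\kappa,
$$
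and let $T^\pm(x)=\nu\{y:\pm y>x\}$. For small real $\theta$, the number $A_n(\theta)$ is non-decreasing in $n$, and $\theta A_n'(\theta)\ge-C|\theta|$ because $xe^x\ge x$. So there are $n_0$ and $\theta_0,c_0>0$ such that $A_n\ge\frac12$ and $w_n'\ge c_0$ on $[-\theta_0,\theta_0]$ for all $n\ge n_0$. We take $n_0$ so large that $c_0n_0^3\ge1$ and $x^{12}T^\pm(x)\le\frac12$ for $x\ge n_0$.

Define $\theta^\pm(n)\in(0,2^\kappa v]$ and $N^\pm(n)\ge n$ by
$$
w_n(\pm\theta^\pm(n))=\pm v,\qquad N^\pm(n)=n^4\,w_n'(\pm\theta^\pm(n)).
$$
Both are continuous in $n$, and $\theta^\pm(n)$ is non-increasing. Let
$$
Q(n)=\max_{i,\pm}\;N^\pm(n)^{12}\,T^\pm(N^\pm(n))\,e^{\theta^\pm(n)N^\pm(n)}.
$$
On any bounded interval of $n$ we have $Q\le\frac12+o(1)$. Also $N^\pm(n_0)\le x_0$ for a constant $x_0$.

Assume that $Q\le1$ on $[n_0,n]$. Every $x\in[x_0,N^\pm(n)]$ equals $N^\pm(n')$ for some $n'\le n$, so
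\begin{equation}\label{tail}
T^\pm(x)\le x^{-12}e^{-\theta^\pm(n)x},\qquad x_0\le x\le N^\pm(n).
\end{equation}
Put $H(y)=\exp\big(\theta^\pm(n)\min(|y|,N^\pm(n))\big)$ for $\pm y\ge0$. Integration by parts gives, for the same $x$,
\begin{equation}\label{Hint}
\int_{\pm y>x}H\,d\nu\le Cx^{-11},\qquad\mbox{whence}\qquad\int_{|y|\le n}(1+y^2)H\,d\nu\le C.
\end{equation}
In particular $A_n(\pm\theta^\pm(n))\le C$, so $\theta^\pm(n)\ge cv$. If $Q$ never reached $1$, then \eqref{tail} would make all the tails exponentially small, contrary to our assumption.

From now on $n$ is the first point at which $Q(n)=1$, and we write $\theta^\pm,N^\pm$ for $\theta^\pm(n),N^\pm(n)$. Note that $n\to\infty$. A pair $(i,\pm)$ attaining the maximum in $Q(n)$ will be called critical.

\smallskip
{\it Step 2: a change of variable.} Let $h=\min(v/10,1/n)$, $v_1=v+h$, and
$$
\Omega=\{\theta:\ -\theta^--2h\le\operatorname{Re}\theta\le\theta^++2h,\ |\operatorname{Im}\theta|\le2v\}.
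$$
By \eqref{Hint}, $A_n'$ and $A_n''$ are bounded on $\Omega$. Hence $A_n=1+o(1)$, $w_n'=1+o(1)$ and $w_n''=O(1)$ there. It follows that $w_n$ is injective on $\Omega$, that $\theta^\pm\sim v$, and that $N^\pm\sim n^4$.

For $\xi+i\eta\in\Omega$ we have $|A_n(\xi+i\eta)|\ge A_n(\xi)(1-C\eta^2)$, and therefore $|w_n(\xi+i\eta)|\ge|w_n(\xi)|$. Thus $|w_n|>v_1$ on the vertical sides of $\Omega$, and clearly also on the horizontal ones. Consequently $w_n$ has a holomorphic inverse $\vartheta$ on the disc $|w|\le v_1$, with
$$
\vartheta'=1+o(1),\qquad\vartheta''=O(1),\qquad\vartheta(\pm v)=\pm\theta^\pm.
$$
For $0<r\le v_1$ and $|\phi|\le\pi$, the second derivative in $\phi$ of $\pm\vartheta(\pm re^{i\phi})$ is $-r(e^{i\phi}+o(1))$. Hence
\begin{equation}\label{circle}
\pm\operatorname{Re}\vartheta(\pm re^{i\phi})\le\pm\vartheta(\pm r)-r\phi^2/6.
\end{equation}

Let $j$ be the largest even integer not exceeding $vn^4$, and let $s=\kappa(j+d)$. For every $i$ and both signs,
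\begin{equation}\label{match}
j\le N^\pm v\,\vartheta'(\pm v)<j+2.
\end{equation}
For a critical pair, $j\sim\theta^\pm N^\pm=-\log\big((N^\pm)^{12}T^\pm(N^\pm)\big)$. Since all moments are finite, $j/\log n\to\infty$. In particular $1\le s\le n^4$ for small $v$. We call a quantity negligible if it is $O(n^{-p})$ for every $p$.

Let $\tau$ be the restriction of $\nu$ to $\{|y|>n\}$. Expand $A^{-s}$ binomially around $A_n$. The expansion converges coefficientwise, as $\tau(\R)<A_n(0)$. Substituting $\theta=\vartheta(w)$ in the residues, we get
\begin{equation}\label{expand}
v^j[\theta^j]\,gA^{-s}=\sum_{k\ge0}\binom{-s}{k}\int p_k(y_1+\dots+y_k)\,\tau(dy_1)\cdots\tau(dy_k),
\end{equation}
where
$$
p_k(y)=v^j[w^j]\,\gamma(w)A_n(\vartheta(w))^{-k}e^{y\vartheta(w)},\qquad
\gamma=g(\vartheta)A_n(\vartheta)^{-\kappa d}\,\frac{w\vartheta'}{\vartheta}.
$$
On the disc, $\gamma=g(0)+o(1)$.

\smallskip
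{\it Step 3: the linear term.} For $\pm y\ge0$ put
$$
\Lambda_y(r)=y\vartheta(\pm r)-j\log(r/v),\qquad\omega(y)=\exp\min_{0<r\le v_1}\Lambda_y(r).
$$
By \eqref{circle} and Cauchy's inequality,
\begin{equation}\label{cauchy}
|p_k(y)|\le C2^k\omega(y).
\end{equation}
The function $r\Lambda_y'(r)=|y|\,r\vartheta'(\pm r)-j$ has derivative $|y|(1+o(1))$ in $r$. Call $y$ {\it regular} if it vanishes at some $r_y\in(0,v_1]$, and {\it large} if $\pm y\ge N^\pm$. By \eqref{match}, every large $y$ is regular, with $r_y\le v$. For $y$ not large, $e^{\Lambda_y(v)}=H(y)$.

If $y$ is not regular, then $r\Lambda_y'(r)\le-j(v_1-r)/(2v_1)$. Integrating over $[v,v_1]$ gives
\begin{equation}\label{nonreg}
\omega(y)\le H(y)\exp\big(-jh^2/(4v_1^2)\big).
\end{equation}
The last factor is negligible, because $jh^2/v_1^2\ge c\min(j,n^2)$.

If $y$ is regular, then $|y|r_y\sim j$. Write $p_1(y)$ as a Cauchy integral over $w=\pm r_ye^{i\phi}$. Since $j$ is even, the sign produces no additional factor, and
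$$
p_1(y)=\frac{\omega(y)}{2\pi}\int_{-\pi}^{\pi}(g(0)+o(1))\exp\Big(y\vartheta(\pm r_ye^{i\phi})-y\vartheta(\pm r_y)-ij\phi\Big)\,d\phi.
$$
The exponent has no linear term in $\phi$. For $\phi=x/\sqrt j$ it tends to $-x^2/2$, and by \eqref{circle} its real part is at most $-x^2/7$. By dominated convergence, uniformly in regular $y$,
\begin{equation}\label{saddle}
p_1(y)=(g(0)+o(1))\,\omega(y)/\sqrt{2\pi j}>0.
\end{equation}

Let $W$ be the integral of $\omega$ with respect to $\nu$ over the large $y$. It is finite, since $\omega$ grows polynomially. For $y=\pm N^\pm$, \eqref{match} gives $r_y\ge v-3/N^\pm$ and $\Lambda_y(v)-\Lambda_y(r_y)\le2\log(v/r_y)=o(1)$. As $\omega$ increases with $|y|$ on each half-line, $\omega(y)\ge H(y)/2$ for all large $y$. Hence
\begin{equation}\label{signal}
W\ge cn^{-48}\quad\mbox{for the index $i$ of a critical pair.}
\end{equation}
By \eqref{cauchy}--\eqref{saddle}, the terms $k=0,1$ of \eqref{expand} add up to at most $-csn^{-2}W$ plus a negligible quantity.

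\smallskip
{\it Step 4: the terms with $k\ge2$.} We use \eqref{cauchy}, the bound $|\binom{-s}{k}|\le s^k$, and $\int H\,d\tau\le Cn^{-11}$. Since $sn^{-11}\to0$, the series below converge geometrically. Note that $y\vartheta(\pm r)=\max\{y\vartheta(r),y\vartheta(-r)\}$ is subadditive in $y$. Put $y=y_1+\dots+y_k$. There are three cases.

(a) All $|y_l|\le n^4/2$, and at most one exceeds $n^3$. Evaluate $\Lambda_y$ at $v+h_1$, where $h_1=\min(v/10,n^{-3})$. This gives
$$
\omega(y)\le e^{-n^4h_1/3}\prod_l\big(e^2H(y_l)\big).
$$
As $n^4h_1\ge\min(j/10,n)$, the total contribution is negligible.

(b) No $y_l$ is large, and (a) fails. Then one $|y_l|$ exceeds $n^4/2$, or two exceed $n^3$. Evaluating at $v$ gives $\omega(y)\le\prod_lH(y_l)$. By \eqref{Hint}, the contribution is $O\big(s^2(n^{-55}+n^{-66})\big)=O(sn^{-51})$.

(c) Exactly $\ell\ge1$ of the $y_l$ are large. Let $y_1$ be the greatest of these in modulus. We claim that
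$$
\omega(y)\le\omega(y_1)\prod_{l>1}H(y_l).
$$
For $\ell=1$, evaluate $\Lambda_y$ at $r_{y_1}\le v$. For $\ell\ge2$, evaluate it at $r_{y_1}/\ell$. As $|y_1|r_{y_1}\sim j$, we obtain
$$
\omega(y)\le\ell^{\,j}e^{o(j)}\,\omega(y_1)\prod_{y_l\ \mathrm{not\ large}}H(y_l).
$$
The claim follows, because $\ell\le2^{\ell-1}$, while $H=e^{j+o(j)}$ at large points. The contribution is therefore $O(s^2n^{-11}W)=O(sn^{-7}W)$.

Altogether, for each $i$, the sum \eqref{expand} is at most $-csn^{-2}W+O(sn^{-51})$. Summing over $i$ and using \eqref{signal}, we get $v^jc_j\le-cn^{-50}=-e^{-o(j)}$, as required.
\end{proof}

\section{The Spitzer transform and the characterization}

\begin{definition}
A measurable function $u:\R\to\C$ is {\it admissible} if $u(t)/t^2\to1$ as $t\to0$ and if, for every $\delta>0$, it maps $\{|t|\ge\delta\}$ into a compact subset of $\{\operatorname{Re}z>0\}$. For such $u$ we put
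$$
G_u(\lambda)=\int_\R\log\Big(1+\frac{u(t)}{\lambda^2}\Big)\frac{dt}{t^2},\qquad\lambda>0.
$$
\end{definition}

Below, an {\it even term} is a function of small $\lambda>0$ which extends to an even holomorphic function near $0$.

\begin{proposition}\label{analytic}
Let $u,\tilde u$ be admissible.
\begin{enumerate}
\item If $u=\tilde u$ near $0$, then $G_u-G_{\tilde u}$ is an even term.
\item Let $u(t)=t^2A(it)$ near $0$, where $A$ is holomorphic with real coefficients and $A(0)=1$. Let $\vartheta$ be the local inverse of $\theta\sqrt{A(\theta)}$. Then $G_u(\lambda)+2\pi/\vartheta(-\lambda)$ is an even term.
\end{enumerate}
In case {\rm(2)}, the function $\lambda G_u(\lambda)$ is thus holomorphic at $0$, and the odd part of $G_u$ is
\begin{equation}\label{odd}
\pi\Big(\frac1{\vartheta(\lambda)}-\frac1{\vartheta(-\lambda)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
In (1), the difference is the integral of $t^{-2}\big(\log(\lambda^2+u)-\log(\lambda^2+\tilde u)\big)$ over $|t|\ge\delta$, which is an even term.

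For (2), take $\delta$ small. By (1) we may assume that $u(t)=u(\pm\delta)$ for $\pm t\ge\delta$. Integration by parts gives
$$
G_u(\lambda)=\int_{-\delta}^{\delta}\frac{u'(t)}{t(\lambda^2+u(t))}\,dt.
$$
For small $\lambda$, the only pole of the integrand in the upper half-disc of radius $\delta$ is $t_\lambda=-i\vartheta(-\lambda)$, with residue $1/t_\lambda$. The integral over the semicircle is an even term.
\end{proof}

Suppose now that $\E X=0$, $\E X^2=1$ and that \eqref{cramer} holds. Then $\sup_{|t|\ge\delta}|\varphi(t)|<1$ for every $\delta>0$, so $u=2(1-\varphi)$ is admissible. We write $G_X$ for $G_u$ and call it the Spitzer transform of $X$. With $z=2/(2+\lambda^2)$ we have $\log(1+u/\lambda^2)=\sum_nz^n(1-\varphi^n)/n$. Since $\int(1-\cos tx)t^{-2}dt=\pi|x|$, this yields
\begin{equation}\label{spitzer}
G_X(\lambda)=\pi\sum_{n\ge1}\frac{z^n}{n}\,\E|S_n|.
\end{equation}

Let $Y$ be a random variable with density
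$$
f(y)=2\,\E(X-y)^+\quad(y>0),\qquad f(y)=2\,\E(y-X)^+\quad(y<0).
$$
This density is monotone on each half-line, and Taylor's formula gives
\begin{equation}\label{equil}
\varphi(t)=1-\tfrac12t^2\alpha(t),\qquad M(\theta)=1+\tfrac12\theta^2A(\theta),
\end{equation}
where $\alpha(t)=\E e^{itY}$ and $A(\theta)=\E e^{\theta Y}$. In particular, $X$ has a finite exponential moment if and only if $Y$ has one.

We can now state our two results.

\begin{theorem}\label{tauber}
Let $X$ have mean zero and variance one and satisfy \eqref{cramer}. Then $X$ has a finite exponential moment if and only if $\lambda G_X(\lambda)$ extends holomorphically to a neighbourhood of $0$.
\end{theorem}

\begin{theorem}\label{main}
Let $X$ satisfy \eqref{cramer}, and assume that for some $\rho\in(0,1)$
\begin{equation}\label{hyp}
\E|S_n|=\sqrt{2n/\pi}+O(\rho^n).
\end{equation}
Then $X$ has a finite exponential moment. Moreover, either $X$ is standard normal or, after replacing $X$ by $-X$ if necessary, both of the following hold:
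\begin{enumerate}
\item there is $a>0$ with $\E e^{aX}<\infty$ and $\E X^+e^{aX}=\infty$;
\item there is $y>0$ with $M(3y)<M(-y)<\infty$.
\end{enumerate}
\end{theorem}

The example of \cite{LB} has an infinite moment, so \eqref{cramer} cannot be omitted.

\begin{corollary}
Under \eqref{cramer} and \eqref{hyp}, each of the following conditions implies that $X$ is standard normal.
\begin{enumerate}
\item[(i)] The set $\{\theta:M(\theta)<\infty\}$ is open; for example, $X$ is bounded or sub-Gaussian.
\item[(ii)] $X$ has a log-concave density.
\item[(iii)] $M(\theta)\le M(-3\theta)$ for all real $\theta$.
\item[(iv)] $\varphi$ is real near $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The point $a$ in (1) belongs to $\{M<\infty\}$ but not to its interior, which gives (i). An integrable log-concave function has a finite first moment, which gives (ii). Condition (iii) contradicts (2). In case (iv), $\varphi$ is analytic by Theorem \ref{main}, so $X$ is symmetric and (iii) holds.
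\end{proof}

Under the exact equalities \eqref{bms}, case (iv) is the theorem of \cite{IC}.

\section{Proof of Theorems \ref{tauber} and \ref{main}}

The necessity in Theorem \ref{tauber} follows from Proposition \ref{analytic} and \eqref{equil}. Sufficiency is proved in Sections \ref{smom} and \ref{sexp}. Theorem \ref{main} is proved in Sections \ref{sroots}--\ref{sasym}.

\subsection{A criterion for finiteness of all moments}
For a finite measure $\nu$ on $(0,\infty)$ put
$$
\varepsilon(L)=L^{-1}\int_{(0,L]}y\,\nu(dy).
$$
Then $\varepsilon(L)\to0$ as $L\to\infty$. If $\nu$ has a non-increasing density, the value of that density at $L$ is at most $2\varepsilon(L)/L$.

\begin{lemma}\label{boot}
Suppose that, as $L\to\infty$,
\begin{enumerate}
\item[(a)] $\nu([L,2L])=O(\varepsilon(L)^2+L^{-1})$;
\item[(b)] $\nu([L,2L])=O(L^{-\beta-\min(\beta,1)})$ whenever $\nu$ has a finite moment of non-integer order $\beta>0$.
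\end{enumerate}
Then all moments of $\nu$ are finite.
\end{lemma}

\begin{proof}
For large $L$, (a) gives
$$
\varepsilon(2L)\le\tfrac12\varepsilon(L)+\nu([L,2L])\le\tfrac34\varepsilon(L)+C/L.
$$
So $\varepsilon(2^l)$ decays geometrically, and by (a) some moment of positive order is finite. If the supremum of such orders were finite, (b) with $\beta$ close to it would give a contradiction.
\end{proof}

We verify (a) and (b) by means of finite differences. For an integer $m\ge4$ put
$$
\Delta_sF(s)=\sum_{l=0}^m(-1)^l\binom mlF(l+1),\qquad k(x)=\Delta_se^{-sx}=e^{-x}(1-e^{-x})^m.
$$
The function $k$ is positive on $(0,\infty)$. If $F$ is holomorphic at $0$, then $\Delta_sF(s\lambda)=O(\lambda^m)$. Throughout, $L=1/\lambda$ and $\lambda\to0$.

\subsection{All moments of $X$ are finite}\label{smom}
Assume that $\lambda G_X(\lambda)$ is holomorphic at $0$. Let $\nu$ be the law of $|Y|$, and put
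$$
\Psi(y)=\Delta_s\big[s\log(1+y/s^2)\big],\qquad\operatorname{Re}y\ge0.
$$
Then $\Psi'(y)=\Delta_s[s/(s^2+y)]$. The operator $\Delta_s$ annihilates polynomials of degree less than $m$, so expansion in powers of $1/y$ shows that
\begin{equation}\label{psi}
|\Psi'(y)|\le C(1+|y|)^{-m/2},\qquad|\Psi''(y)|\le C(1+|y|)^{-m/2-1}.
\end{equation}
For $c>0$ and $x\in\R$,
\begin{equation}\label{kernel}
\int_\R\Psi'(c\tau^2)e^{i\tau x}\,d\tau=\frac{\pi}{\sqrt c}\,k\big(|x|/\sqrt c\big).
\end{equation}
Since $k(x)=O(x^m)$, it follows that $\int\Psi'(c\tau^2)\tau^l\,d\tau=0$ for $0\le l\le m-2$.

Let $P$ be a real polynomial in $it$ with $P(0)=1$. Choose $\delta>0$ such that $|\alpha-1|\le\frac12$ and $|P-1|\le\frac12$ on $[-\delta,\delta]$. Let $u_P=t^2P$ on this interval and $u_P=1$ outside it. For admissible $u$,
$$
\Delta_s\big[s\lambda G_u(s\lambda)\big]=\lambda\int\Psi(u(t)/\lambda^2)\,t^{-2}\,dt.
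$$
This is $O(\lambda^m)$ for $u=2(1-\varphi)$ by assumption, and for $u=u_P$ by Proposition \ref{analytic}. Subtract the two relations, and estimate the range $|t|>\delta$ by \eqref{psi}. We obtain
\begin{equation}\label{diff}
\int_{|\tau|\le\delta/\lambda}\Big(\Psi\big(\tau^2\alpha(\lambda\tau)\big)-\Psi\big(\tau^2P(\lambda\tau)\big)\Big)\frac{d\tau}{\tau^2}=O(\lambda^{m-1}).
\end{equation}
Note also that $\int_\R\Psi(c\tau^2)\tau^{-2}d\tau=\Delta_s[2\pi\sqrt c]=0$. Therefore \eqref{diff} with $P=1$, together with \eqref{psi}, gives \eqref{diff} with $P$ replaced by a constant $c$, uniformly in $c\in[\frac12,1]$.

To prove (a), take $c=\P(|Y|\le L)$. By monotonicity of $f$,
$$
\Big|\int_{\pm y>L}e^{ity}f(y)\,dy\Big|\le2f(\pm L)/|t|.
$$
Hence $|\alpha(\lambda\tau)-c|\le\varepsilon(L)(|\tau|+4/|\tau|)$. Expand $\Psi$ in \eqref{diff} to first order at $c\tau^2$. By \eqref{psi}, the remainder contributes $O(\varepsilon(L)^2)$, and the integral of the linear term can be extended to $\R$ at a cost $O(\lambda^{m-1})$. Now \eqref{kernel} gives
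$$
\E\,k\big(\lambda|Y|/\sqrt c\big)=O\big(\varepsilon(L)^2+\lambda^{m-1}\big),
$$
which implies (a).

To prove (b), let $\beta'=\min(\beta,1)$ and $m>\beta+3$. Let $P$ be the Taylor polynomial of $\alpha$ of degree $\lfloor\beta\rfloor$. Then $|\alpha-P|\le C|t|^\beta$ on $\R$, and $|\alpha-1|+|P-1|\le C|t|^{\beta'}$ on $[-\delta,\delta]$. The integrand in \eqref{diff} thus equals
$$
\Psi'(\tau^2)(\alpha-P)(\lambda\tau)+O\big(|\lambda\tau|^{\beta+\beta'}(1+\tau^2)^{-m/2}\big).
$$
Again the integral can be extended to $\R$, and then $P$ contributes nothing. So $\E\,k(\lambda|Y|)=O(\lambda^{\beta+\beta'})$, which implies (b).

By Lemma \ref{boot}, all moments of $Y$, and hence of $X$, are finite.

\subsection{An exponential moment is finite}\label{sexp}
Regard $A(\theta)=\sum_k\theta^k\E Y^k/k!$ as a formal series, and let $\vartheta$ be the formal inverse of $\theta\sqrt{A(\theta)}$. We claim that the odd part of the Laurent series of $G_X$ is still given by \eqref{odd}.

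Fix $l\ge1$, and let $P$ be the Taylor polynomial of $\alpha$ of degree $2l+1$. Up to an even term, $G_X-G_{u_P}$ equals $I(\lambda^2)$, where
$$
I(q)=\int_{-\delta}^{\delta}\big(\log(q+t^2\alpha)-\log(q+t^2P)\big)\frac{dt}{t^2}.
$$
As $\alpha-P=O(t^{2l+2})$, the integrand and its first $l$ derivatives in $q\ge0$ are bounded. So $I\in C^l[0,1]$, and the odd Laurent coefficients of $G_X$ and $G_{u_P}$ of order less than $2l$ agree. The corresponding coefficients of $1/\vartheta$ depend only on $P$. The claim now follows from Proposition \ref{analytic}.

The odd part of $1/\vartheta$ is therefore a convergent series. By \eqref{lagr}, for even $j\ge2$,
$$
[\theta^j]A(\theta)^{-(j-1)/2}=-(j-1)\,[w^{j-1}]\frac1{\vartheta(w)},
$$
and this grows at most geometrically. Apply Theorem \ref{pring} to the law of $Y$, with $B=0$, $g=1$, $\kappa=\frac12$ and $d=-1$. It shows that $Y$ has a finite exponential moment, which proves Theorem \ref{tauber}.

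\subsection{A relation between the roots of $M=\mu$}\label{sroots}
Assume now \eqref{cramer} and \eqref{hyp}. From $n|\E X|\le\E|S_n|$ we get $\E X=0$. For small $c>0$ and all $n$,
$$
|1-\varphi(c/\sqrt n)^n|\le c\,\E|S_n|/\sqrt n\le\tfrac12.
$$
Thus $n(1-|\varphi(c/\sqrt n)|^2)$ is bounded, and Fatou's lemma gives $\E(X_1-X_2)^2<\infty$. The central limit theorem and uniform integrability then give $\E X^2=1$.

Let $Z$ be standard normal. By \eqref{spitzer} and \eqref{hyp}, $G_X-G_Z$ is holomorphic in $z$ at $z=1$, so it is an even term. By Theorem \ref{tauber}, applied to $Z$ and then to $X$, the variable $X$ has a finite exponential moment.

Next we compare the odd parts \eqref{odd} for $X$ and $Z$. By \eqref{equil}, $M(\vartheta(\pm w))=1+w^2/2$. For $Z$, the function $\vartheta$ is odd and $\vartheta(w)^2=2\log(1+w^2/2)$.

Let $x_\pm(\mu)>0$ be the solution of $M(\pm x)=\mu$. It is real-analytic in $\mu\in(1,\mu_\pm)$, where $\mu_\pm$ is the supremum of the finite values of $M$ on the corresponding half-line. The comparison gives
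\begin{equation}\label{roots}
\frac1{x_+(\mu)}+\frac1{x_-(\mu)}=\sqrt{\frac2{\log\mu}}
\end{equation}
for $\mu$ close to $1$. By analyticity, \eqref{roots} holds for $1<\mu<\mu_*:=\min(\mu_+,\mu_-)$.

\subsection{The case $\mu_*=\infty$}
Letting $\mu\to\infty$ in \eqref{roots}, we see that $M$ is entire. Near $0$ define $W(\theta)=\theta+O(\theta^2)$ by $W^2=2\log M$, and put
$$
\sigma(\theta)=\frac{\theta\,W(\theta)}{W(\theta)-2\theta}.
$$
By \eqref{roots}, $\sigma(x_+(\mu))=-x_-(\mu)$ and $\sigma(-x_-(\mu))=x_+(\mu)$ for $\mu$ close to $1$. Hence $M\circ\sigma=M$ and $\sigma\circ\sigma=\mathrm{id}$ near $0$.

The function $W$ continues analytically along every path which avoids the discrete set where $M\in\{0,1\}$. The function $\sigma$ continues meromorphically, and the identity $M\circ\sigma=M$ persists. A pole of $\sigma$ would make $M$ bounded near infinity, so there are no poles.

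Suppose that $M(\theta_0)=0$, and let $\theta\to\theta_0$ along a segment. Then $|W|^2\asymp\log(1/|\theta-\theta_0|)$, and $\sigma-\theta=2\theta^2/(W-2\theta)$ tends to $0$ more slowly than $\theta-\theta_0$. So $|M(\sigma)|/|M(\theta)|\to\infty$, which is impossible. Thus $K=\log M$ is entire, and $K\circ\sigma=K$.

Suppose that $K(\theta_0)=0$ with $\theta_0\ne0$. As $\theta\to\theta_0$ we have $W\to0$ and $\sigma\sim-W/2$. Hence $K(\sigma)\sim\sigma^2/2\sim W^2/8$, whereas $K(\theta)=W^2/2$. This is impossible too.

It follows that $W$ is entire, and so is $\sigma$. An entire involution is affine. Since $\sigma(0)=0$ and $\sigma'(0)=-1$, we get $\sigma(\theta)=-\theta$, that is, $W(\theta)=\theta$. So $X$ is standard normal.

\subsection{The case $\mu_*<\infty$: proof of (1)}
Let $a_\pm$ be the limit of $x_\pm(\mu)$ as $\mu\uparrow\mu_*$. Both limits are finite, because $X$ takes values of both signs, and $M(\pm a_\pm)=\mu_*$. At least one of the points $a_+,-a_-$ is an endpoint of $\{M<\infty\}$. We assume that $\E|X|e^{\pm a_\pm X}<\infty$ for both signs, and derive a contradiction.

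For $i=\pm$ let $\pi_i(dx)=e^{a_ix}\,\P(iX\in dx)$. Let $\nu_i$ be the measure on $(0,\infty)$ with density $\pi_i((y,\infty))$. It is finite by our assumption, and its density is non-increasing. For small $\theta\le0$,
$$
M\big(i(a_i+\theta)\big)-\mu_*=\theta A_i(\theta),\qquad A_i(\theta)=B_i(\theta)+\int e^{\theta y}\nu_i(dy).
$$
Here $B_i(\theta)=\int_{x<0}\theta^{-1}(e^{\theta x}-1)\,\pi_i(dx)$ is holomorphic at $0$, and $A_i(0)>0$ by strict convexity of $M$.

For small $\lambda>0$ define $t_i(\lambda)>0$ by $t_iA_i(-t_i)=\lambda$. By \eqref{roots},
\begin{equation}\label{end}
\sum_i\frac1{a_i-t_i(\lambda)}=\sqrt{\frac2{\log(\mu_*-\lambda)}}.
\end{equation}
Subtracting the value at $\lambda=0$ and dividing by $\lambda$, we find that $F_++F_-$ is holomorphic at $0$, where
$$
F_i(\lambda)=\frac1{a_i\,(a_i-t_i(\lambda))\,A_i(-t_i(\lambda))}.
$$
We now check the conditions of Lemma \ref{boot} for $\nu=\nu_++\nu_-$.

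For (a), let $\varepsilon=\varepsilon(L)$ and $b_i=B_i(0)+\nu_i((0,L])$, so that $b_i\to A_i(0)$. Splitting the integrals at $L$ and using monotonicity of the density, we get for $t\asymp\lambda$
$$
|A_i(-t)-b_i|+t\,|A_i'(-t)|=O(\lambda+\varepsilon).
$$
Hence $t_i(s\lambda)=s\lambda b_i^{-1}(1+O(\lambda+\varepsilon))$ for $1\le s\le m+1$, and
$$
F_i(s\lambda)=\frac{2b_i-B_i(0)}{a_i^2b_i^2}-\frac1{a_i^2b_i^2}\int e^{-s\lambda y/b_i}\,\nu_i(dy)+O(\lambda+\varepsilon^2).
$$
Applying $\Delta_s$ and summing over $i$ gives
$$
\sum_i(a_ib_i)^{-2}\int k(\lambda y/b_i)\,\nu_i(dy)=O(\lambda+\varepsilon^2),
$$
which implies (a).

For (b), take $b_i=A_i(0)$, $\beta'=\min(\beta,1)$ and $m>\beta+3$. Let $P_i$ be the Taylor polynomial of $A_i$ of degree $\lfloor\beta\rfloor$, and put $r_i(t)=A_i(-t)-P_i(-t)$. Then $r_i(t)=O(t^\beta)$ and $r_i'(t)=O(t^{\beta-1})$. Define $\tilde t_i$ and $\tilde F_i$ as above, with $P_i$ in place of $A_i$. Both are holomorphic at $0$. Since $t_i=\tilde t_i+O(\lambda^{1+\beta})$ and $t_i=\lambda/b_i+O(\lambda^{1+\beta'})$, we have
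$$
F_i(\lambda)=\tilde F_i(\lambda)-(a_ib_i)^{-2}\,r_i(\lambda/b_i)+O(\lambda^{\beta+\beta'}).
$$
Moreover $\Delta_sr_i(s\lambda/b_i)=\int k(\lambda y/b_i)\,\nu_i(dy)+O(\lambda^m)$. Applying $\Delta_s$ and summing over $i$, we obtain (b).

All moments of $\nu_\pm$ are therefore finite. So $A_i(-t)$ and $t_i(\lambda)$ are smooth up to $0$, and the Taylor series of $-t_i(-w)$ is the formal inverse of $\theta A_i(\theta)$. By \eqref{lagr} and \eqref{end},
$$
\sum_i\,[\theta^j]\,(a_i+\theta)^{-2}A_i(\theta)^{-(j+1)}=-(j+1)\,[w^{j+1}]\sqrt{\frac2{\log(\mu_*+w)}},
$$
which grows at most geometrically. Theorem \ref{pring}, with $\kappa=d=1$, shows that both $\nu_+$ and $\nu_-$ have a finite exponential moment. Then $a_+$ and $-a_-$ are both interior points of $\{M<\infty\}$, a contradiction.

After a change of sign if necessary, $\E X^+e^{a_+X}=\infty$. This proves (1).

\subsection{The case $\mu_*<\infty$: proof of (2)}\label{sasym}
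Write $x=x_+(\mu)$, $y=x_-(\mu)$, $q=x/(x+y)$, and let $K_\pm(t)=\log M(\pm t)$. Relation \eqref{roots} reads $K_-(y)=2y^2q^2$. Differentiating \eqref{roots} with respect to $\log\mu$ gives
$$
\frac1{x^2K_+'(x)}+\frac1{y^2K_-'(y)}=\frac1{4y^3q^3}.
$$
As $\mu\uparrow\mu_*$, we have $y\to a_-$ and $q\to q_*$ for some $q_*\in(0,1)$, while $K_+'(x)\to\infty$ by (1). Hence $K_-'(y)\to4a_-q_*^3$. Strict convexity of $K_-$ now yields
$$
K_-(\eta a_-)>2a_-^2q_*^2\big(1-2q_*(1-\eta)\big),\qquad0\le\eta<1.
$$
Taking $\eta=0$ gives $q_*>\frac12$. Take next $\eta=(2q_*-1)/q_*$. At $y=\eta a_-$ we obtain
$$
q^2>\frac{q_*^4}{2q_*-1}\ge\frac{16}{27}>\frac9{16}.
$$
So $x>3y$, and $M(3y)<M(x)=M(-y)$. This proves (2) and completes the proof of Theorem \ref{main}. \qed

\end{document}
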